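\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Weighing matrices and superquadratic sets of biangular lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rows of mutually unbiased weighing matrices (MUWM) span a set of lines with two angles. The largest previously known families of lines with two angles in $\R^d$ have size of order $d^2$. We construct $(1-o(1))d^{5/2}$ such lines in every dimension $d$, which solves a problem of Ganzhinov and Sz\"oll\H{o}si. More generally, we construct $(1-o(1))d^{s+1/2}$ lines with $s$ angles for every fixed $s$. The same spherical codes, with a different value of one parameter, give $q^m-1$ real MUWM of order $q^m$ and weight $q^{m-1}$ for every odd prime power $q$ and every odd $m\geq 3$.
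\end{abstract}

\section{Introduction}

A $(0,\pm1)$-matrix $W$ of order $d$ with $WW^T=kI$ is called a weighing matrix of weight $k$. Such matrices $W_1,\ldots,W_f$ are mutually unbiased weighing matrices (MUWM) if $W_iW_j^T/\sqrt{k}$ is again a weighing matrix of weight $k$ whenever $i\neq j$ \cite{HKO}. Their rows and the coordinate axes span $(f+1)d$ lines in $\R^d$, and the cosine of the angle between any two of these lines is $0$ or $1/\sqrt{k}$. Thus MUWM give \emph{biangular lines}, that is, lines with at most two angles. Let $N_s(d)$ be the largest number of lines through the origin of $\R^d$ with at most $s$ angles. A basic problem on antipodal spherical codes is to find the growth of $N_s(d)$, and $s=2$ is the first case in which the order of magnitude is unknown.

Sets of MUWM of size linear in $d$ come from Kerdock codes when $k=d$ is a power of $4$ \cite{CCKS}. Nozaki and Suda \cite{NS} used BCH and Kerdock codes to obtain such sets for $k=d/2$, proving a conjecture of Best, Kharaghani and Ramp \cite{BKR}. They also determined the maximum size for weight $4$. Ganzhinov \cite{G} found a further optimal real family from representations of $SL(2,2^m)$. All these weights are powers of $4$. For the smallest nontrivial odd weight, see Araya, Harada, Kharaghani, Suda and Yu \cite{AHKSY}.

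Each of these families gives $O(d^2)$ lines. For arbitrary angles, the known bounds are
\[
2(d-1)(d-2)\leq N_2(d)\leq \binom{d+3}{4}.
\]
The upper bound is due to Delsarte, Goethals and Seidel \cite{DGS}. The lower bound is due to Ganzhinov and Sz\"oll\H{o}si \cite{GS}, who asked for a family whose size divided by $d^2$ tends to infinity; see \cite{T} for recent work in low dimensions. For general $s$, the characteristic vectors of $s$-subsets give $N_s(d)\geq\binom{d}{s}$. Balla, Dr\"axler, Keevash and Sudakov \cite{BDKS} proved that $O(d^s)$ is the truth if the angles are fixed as $d$ grows. For $s=1$, de Caen \cite{dC} showed that varying the angle gives order $d^2$. To our knowledge, no construction has exceeded the order $d^s$ for any $s\geq2$.

We prove that, for every fixed $s$,
\[
N_s(d)\geq(1-o(1))\,d^{\,s+1/2}.
\]
In particular, for every prime power $q\equiv1\pmod4$ there are $q^{10}$ lines in $\R^{q^4}$ with the two cosines $1/q$ and $1/q^2$. The lines are indexed by quadratic forms over $\F_q$. Gauss sums give two spherical embeddings of these forms, whose inner products agree if the difference of two forms has even rank, and are opposite if it has odd rank. We take a weighted direct sum of the two embeddings. Slightly unequal weights make the ranks $2i-1$ and $2i$ give the same angle, and so halve the number of angles. Equal weights make every odd rank give a right angle. This yields an analogue in odd characteristic of the BCH construction in \cite{NS}.

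The paper is arranged as follows. Section~\ref{sec:pre} collects facts on MUWM, Gauss sums and ranks of quadratic forms. In Section~\ref{sec:code} we define the spherical codes and compute their inner products. In Section~\ref{sec:muwm} we construct MUWM of odd weight, and show that for $q=3$ they are as numerous as possible among those coming from ternary codes. Section~\ref{sec:lines} contains the main theorem on lines with $s$ angles.

\section{Preliminaries}\label{sec:pre}

This section fixes notation and proves three standard lemmas. We write $(u,v)$ for the usual inner product. The first lemma is one direction of the correspondence between MUWM and spherical codes in \cite{NS}.

\begin{lemma}\label{lem:frames}
Let $X_0,X_1,\ldots,X_f$ be orthonormal bases of $\R^d$ such that $(u,v)\in\{0,\pm1/\sqrt{k}\}$ whenever $u\in X_i$, $v\in X_j$ and $i\neq j$. Then there exist $f$ MUWM of order $d$ and weight $k$.
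\end{lemma}
\begin{proof}
Let $B_i$ be the orthogonal matrix whose rows form $X_i$. For $i\neq j$, the matrix $\sqrt{k}B_iB_j^T$ is a weighing matrix of weight $k$. Put $W_i=\sqrt{k}B_iB_0^T$ for $1\leq i\leq f$. Then $W_iW_j^T/\sqrt{k}=\sqrt{k}B_iB_j^T$.
\end{proof}

From now on $q$ is an odd prime power. Let $\psi$ be a nontrivial additive character of $\F_q$, and let $\chi$ be the quadratic character of $\F_q^*$. The Gauss sum $g=\sum_{x\in\F_q}\psi(x^2)$ satisfies
\begin{equation}\label{eq:gauss}
|g|=\sqrt{q},\qquad \sum_{x\in\F_q}\psi(ax^2)=\chi(a)g\quad(a\in\F_q^*);
\end{equation}
see \cite[Chapter 5]{LN}. The rank of a quadratic form $Q$ on an $\F_q$-vector space $V$ is the rank of the bilinear form $Q(x+y)-Q(x)-Q(y)$. Since $q$ is odd, only the zero form has rank $0$. Put
\[
S(Q)=\sum_{x\in V}\psi(Q(x)).
\]

\begin{lemma}\label{lem:gauss}
Let $Q$ be a quadratic form of rank $r$ on a space of dimension $m$. Then $|S(Q)|=q^{m-r/2}$, and $S(\lambda Q)=\chi(\lambda)^rS(Q)$ for every $\lambda\in\F_q^*$.
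\end{lemma}
\begin{proof}
In suitable coordinates $Q=a_1x_1^2+\cdots+a_rx_r^2$ with all $a_i\neq0$. By \eqref{eq:gauss},
$S(\lambda Q)=\chi(\lambda)^r\chi(a_1\cdots a_r)\,g^rq^{m-r}$.
\end{proof}

We also need large spaces of forms of high rank. The following ones are well known in coding theory; see Schmidt \cite{S}. Let $\Tr$ be the trace from $\F_{q^n}$ to $\F_q$. For $a=(a_0,\ldots,a_{s-1})\in(\F_{q^n})^s$, define a quadratic form on the $\F_q$-space $\F_{q^n}$ by
\[
Q_a(x)=\Tr\Bigl(\sum_{i=0}^{s-1}a_ix^{q^i+1}\Bigr).
\]
Note that $Q_a-Q_b=Q_{a-b}$.

\begin{lemma}\label{lem:rank}
Suppose $n\geq 2s-1$ and $a\neq0$. Then the following hold.
\begin{enumerate}
\item The form $Q_a$ has rank at least $n-2s+2$.
\item Its restriction to any hyperplane has rank at least $n-2s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $Q_a(x+y)-Q_a(x)-Q_a(y)=\Tr(yL(x))$, where
\[
L(x)=2a_0x+\sum_{i=1}^{s-1}\bigl(a_ix^{q^i}+(a_ix)^{q^{-i}}\bigr)
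\]
and $z\mapsto z^{q^{-i}}$ is the inverse of the automorphism $z\mapsto z^{q^i}$. The radical of this bilinear form is the kernel of $L$. The expression $L(x)^{q^{s-1}}$ is a nonzero polynomial in $x$ of degree at most $q^{2s-2}$. Hence the radical has dimension at most $2s-2$.

(2) In a suitable basis, restriction deletes one row and one column of the matrix of the bilinear form. This lowers the rank by at most $2$.
\end{proof}

\section{Spherical codes from quadratic forms}\label{sec:code}

Here we attach a real unit vector to each quadratic form. The absolute value of the inner product of two such vectors will depend only on the rank of the difference of the forms.

Let $V$ be an $m$-dimensional space over $\F_q$. Choose a set $P$ containing one nonzero vector from each one-dimensional subspace of $V$, and put
\[
\Omega=\{*\}\cup(P\times\F_q^*).
\]
Then $|\Omega|=q^m$. Fix a real number $\varepsilon$ with $0\leq\varepsilon<1$, and assume that
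\begin{equation}\label{eq:hyp}
\varepsilon=0\qquad\text{or}\qquad q\equiv1\pmod4.
\end{equation}
The weight $w(\lambda)=1+\varepsilon\chi(\lambda)$ on $\F_q^*$ is positive, and \eqref{eq:hyp} gives $w(-\lambda)=w(\lambda)$. For $a\in\F_q$ put $h(a)=\operatorname{Re}\psi(a)+\operatorname{Im}\psi(a)$. For a quadratic form $Q$ on $V$, define $v_Q\in\R^{\Omega}$ by
\[
v_Q(*)=q^{-m/2},\qquad
v_Q(x,\lambda)=q^{-m/2}\sqrt{w(\lambda)}\;h(\lambda Q(x)).
\]

\begin{theorem}\label{thm:inner}
Assume \eqref{eq:hyp}. Every $v_Q$ is a unit vector in $\R^{q^m}$. If $Q-Q'$ has rank $r$, then
\[
|(v_Q,v_{Q'})|=
\begin{cases}
q^{-r/2}&\text{if $r$ is even},\\
\varepsilon\,q^{-r/2}&\text{if $r$ is odd}.
\end{cases}
\]
\end{theorem}
\begin{proof}
The addition formulas for sine and cosine give
\[
h(a)h(b)=\operatorname{Re}\psi(a-b)+\operatorname{Im}\psi(a+b).
\]
Since $w(-\lambda)=w(\lambda)$, we have $\sum_{\lambda}w(\lambda)\operatorname{Im}\psi(\lambda c)=0$ for every $c\in\F_q$. Therefore
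\begin{equation}\label{eq:real}
\sum_{\lambda\in\F_q^*}w(\lambda)h(\lambda a)h(\lambda b)
=\sum_{\lambda\in\F_q^*}w(\lambda)\psi(\lambda(a-b)).
\end{equation}
Put $C=Q-Q'$, and for $x\in V$ put
\[
T(x)=\sum_{\lambda\in\F_q^*}w(\lambda)\psi(\lambda C(x)).
\]
By \eqref{eq:real}, $q^m(v_Q,v_{Q'})=1+\sum_{x\in P}T(x)$.

For $c\in\F_q^*$ we have $C(cx)=c^2C(x)$ and $w(c^2\lambda)=w(\lambda)$, so $T(cx)=T(x)$. Also $T(0)=q-1$. Hence, by Lemma~\ref{lem:gauss},
\begin{align*}
q^m(v_Q,v_{Q'})
&=\frac1{q-1}\sum_{x\in V}T(x)
=\frac1{q-1}\sum_{\lambda\in\F_q^*}w(\lambda)S(\lambda C)\\
&=\frac{S(C)}{q-1}\sum_{\lambda\in\F_q^*}\bigl(\chi(\lambda)^r+\varepsilon\chi(\lambda)^{r+1}\bigr).
\end{align*}
The last expression is $S(C)$ for even $r$ and $\varepsilon S(C)$ for odd $r$. Finally $|S(C)|=q^{m-r/2}$. The case $Q=Q'$ shows that $v_Q$ is a unit vector.
\end{proof}

\begin{remark}
The coordinates with $\lambda$ a square and with $\lambda$ a nonsquare come from the two even Weil representations of $Sp(2m,q)$. Configurations indexed by Lagrangian subspaces in these representations are known. For $q\equiv1\pmod 4$, they correspond to the two $Q$-polynomial orderings of the association schemes of Moorhouse and Williford \cite{MW}. Their sum with equal weights is related to the lattices of Bacher and Venkov \cite{BV} and of Scharlau and Tiep \cite{ST}. The idea of combining two eigenspaces in order to merge angles appears in de Caen's construction \cite{dC}. What is new here is the choice of weights in Section~\ref{sec:lines} and its consequence for $N_s(d)$. The proofs do not use these connections.
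\end{remark}

\section{MUWM of order $q^m$ and weight $q^{m-1}$}\label{sec:muwm}

In this section $\varepsilon=0$. We first give an upper bound for ternary configurations, parallel to the binary bound in \cite{NS}. We then construct MUWM for every odd $q$, and these attain the bound when $q=3$.

Fix $z_0,z_1,z_2\in\R^2$ with $(z_i,z_i)=2$ and $(z_i,z_j)=-1$ for $i\neq j$. For $d=2n+1$, call a vector in $\R^d$ \emph{ternary} if it has the form
\[
d^{-1/2}(1,z_{c_1},\ldots,z_{c_n}),\qquad (c_1,\ldots,c_n)\in\{0,1,2\}^n.
\]

\begin{theorem}\label{thm:bound}
Let $d\geq7$ be odd. Let $X$ be a set of ternary vectors in $\R^d$ such that distinct vectors have inner product $0$ or $\pm\sqrt{3/d}$. Then $|X|\leq d^2$. In particular, $X$ contains at most $d$ disjoint orthonormal bases.
\end{theorem}
\begin{proof}
Let $K_i$ be the ternary Krawtchouk polynomials for length $n$. If $u,v\in X$ correspond to words at Hamming distance $j$, then $d(u,v)=1+K_1(j)$. The recurrence for these polynomials gives
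\[
K_1^2=2K_2+K_1+2n,\qquad K_1K_2=3K_3+2K_2+2(n-1)K_1,
\]
and hence
\[
(1+K_1)^3-3d(1+K_1)=6K_3+12K_2+(d-3).
\]
Sum this identity over all ordered pairs in $X$. The left side vanishes for distinct vectors, and equals $d^3-3d^2$ for equal ones. The sums of $K_2$ and $K_3$ are nonnegative by Delsarte's inequalities \cite{D}. Thus $|X|\,d^2(d-3)\geq(d-3)|X|^2$.
\end{proof}

\begin{theorem}\label{thm:muwm}
Let $q$ be an odd prime power and let $m\geq3$ be odd. Then there exist $q^m-1$ MUWM of order $q^m$ and weight $q^{m-1}$. For $q=3$, the corresponding $3^m$ orthonormal bases attain the bound in Theorem~\ref{thm:bound}.
\end{theorem}
\begin{proof}
Take $V=\F_{q^m}$ and $\varepsilon=0$. For $b\in\F_{q^m}$ put
\[
X_b=\{v_{Q_{(a,b)}}\mid a\in\F_{q^m}\},\qquad Q_{(a,b)}(x)=\Tr(ax^2+bx^{q+1}).
\]
For distinct $a,a'$, the difference $Q_{(a,b)}-Q_{(a',b)}=\Tr((a-a')x^2)$ has rank $m$ by Lemma~\ref{lem:rank} (1) with $s=1$. As $m$ is odd, Theorem~\ref{thm:inner} shows that $X_b$ is an orthonormal basis of $\R^{q^m}$.

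For $b\neq b'$, the difference $Q_{(a,b)}-Q_{(a',b')}$ has rank $m$, $m-1$ or $m-2$ by Lemma~\ref{lem:rank} (1) with $s=2$. Only $m-1$ is even. So the inner products between $X_b$ and $X_{b'}$ belong to $\{0,\pm q^{-(m-1)/2}\}$. Apply Lemma~\ref{lem:frames} to these $q^m$ bases.

If $q=3$, then \eqref{eq:real} shows that we may take $z_c=(h(c),h(-c))$ for $c\in\F_3$. With this choice all the vectors $v_Q$ are ternary, and $3^{-(m-1)/2}=\sqrt{3/d}$ for $d=3^m$.
\end{proof}

\begin{example}
For $q=m=3$ we obtain $26$ MUWM of order $27$ and weight $9$. The semidefinite programming bound for these parameters is $87$ \cite{AHKSY}.
\end{example}

\begin{remark}
The forms $Q_{(a,b)}$ define known three-weight codes; see for example \cite{FL}. Their role in Theorem~\ref{thm:muwm} is that of the duals of BCH codes in \cite{NS}.
\end{remark}

\section{Lines with $s$ angles}\label{sec:lines}

We now take $\varepsilon=q^{-1/2}$. The two cases of Theorem~\ref{thm:inner} then combine into the single formula
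\begin{equation}\label{eq:merge}
|(v_Q,v_{Q'})|=q^{-\lceil r/2\rceil},\qquad r=\rank(Q-Q').
\end{equation}
This leads to the main theorem of the paper.

\begin{theorem}\label{thm:main}
Let $q\equiv1\pmod4$ be a prime power, let $1\leq s\leq t$, and put $d=q^{2t}$. Then there exist
\[
q^{s(2t+1)}=q^sd^s
\]
lines in $\R^d$ such that the cosine of the angle between any two of them belongs to
\[
\{q^{-t},q^{-(t-1)},\ldots,q^{-(t-s+1)}\}.
\]
For $t=s$, these are $d^{s+1/2}$ lines with at most $s$ angles.
\end{theorem}
\begin{proof}
Put $n=2t+1$, and let $V$ be a hyperplane of $\F_{q^n}$, so that $\dim V=2t$. For $a\in(\F_{q^n})^s$, let $u_a\in\R^d$ be the unit vector attached to the restriction of $Q_a$ to $V$, with $\varepsilon=q^{-1/2}$.

Let $a\neq b$. By Lemma~\ref{lem:rank} (2), the rank $r$ of $Q_a-Q_b$ on $V$ satisfies
\[
2(t-s)+1\leq r\leq 2t.
\]
Hence $t-s+1\leq\lceil r/2\rceil\leq t$. By \eqref{eq:merge}, $|(u_a,u_b)|$ belongs to the stated set. In particular it is less than $1$, so the $q^{ns}$ vectors $u_a$ span distinct lines.
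\end{proof}

When $t=s$, the forms in the proof are simply all the quadratic forms in $2s$ variables.

\begin{corollary}\label{cor:main}
For every fixed $s\geq1$, we have $N_s(d)\geq(1-o(1))d^{s+1/2}$ as $d\to\infty$. In particular,
\[
N_2(d)\geq(1-o(1))\,d^{5/2}.
\]
\end{corollary}
\begin{proof}
Let $q$ be the largest prime with $q\equiv1\pmod4$ and $q^{2s}\leq d$. The prime number theorem for arithmetic progressions gives $q=(1-o(1))d^{1/(2s)}$. Apply Theorem~\ref{thm:main} with $t=s$, and embed $\R^{q^{2s}}$ in $\R^d$.
\end{proof}

\begin{example}
The table compares the biangular lines given by $s=t=2$ with the lower bound of \cite{GS}.
\[
\begin{array}{c|c|c|r|r}
q&d&\text{cosines}&\text{Theorem~\ref{thm:main}}&2(d-1)(d-2)\\ \hline
5&625&1/5,\ 1/25&9\,765\,625&777\,504\\
9&6561&1/9,\ 1/81&3\,486\,784\,401&86\,054\,080
\end{array}
\]
For $s=2$, fixed $q$ and any $t\geq2$, the theorem gives $q^2d^2$ biangular lines with cosines $1/\sqrt{d}$ and $q/\sqrt{d}$. Thus every constant multiple of $d^2$ is exceeded by a family whose cosines are $O(1/\sqrt d)$.
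\end{example}

\begin{remark}
Corollary~\ref{cor:main} improves the known exponent for every $s\geq2$; for $s=1$, de Caen's construction is larger. We have not determined the true exponent, which lies between $s+1/2$ and the value $2s$ given by \cite{DGS}. Also, neither of the two angles in Theorem~\ref{thm:main} with $s=2$ is a right angle. Whether the number of MUWM of order $d$ can grow faster than linearly in $d$ remains open.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHKSY}
M. Araya, M. Harada, H. Kharaghani, S. Suda and W.-H. Yu, Unbiased weighing matrices of weight $9$, arXiv:2501.15444.

\bibitem{BV}
R. Bacher and B. Venkov, Lattices and association schemes: a unimodular example without roots in dimension $28$, \emph{Ann. Inst. Fourier} 45 (1995), 1163--1176.

\bibitem{BDKS}
I. Balla, F. Dr\"axler, P. Keevash and B. Sudakov, Equiangular lines and spherical codes in Euclidean space, \emph{Invent. Math.} 211 (2018), 179--212.

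\bibitem{BKR}
D. Best, H. Kharaghani and H. Ramp, Mutually unbiased weighing matrices, \emph{Des. Codes Cryptogr.} 76 (2015), 237--256.

\bibitem{dC}
D. de Caen, Large equiangular sets of lines in Euclidean space, \emph{Electron. J. Combin.} 7 (2000), R55.

\bibitem{CCKS}
A. R. Calderbank, P. J. Cameron, W. M. Kantor and J. J. Seidel, $\mathbb{Z}_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets, \emph{Proc. London Math. Soc.} 75 (1997), 436--480.

\bibitem{D}
P. Delsarte, An algebraic approach to the association schemes of coding theory, \emph{Philips Res. Rep. Suppl.} 10 (1973).

\bibitem{DGS}
P. Delsarte, J. M. Goethals and J. J. Seidel, Bounds for systems of lines, and Jacobi polynomials, \emph{Philips Res. Rep.} 30 (1975), 91--105.

\bibitem{FL}
K. Feng and J. Luo, Weight distribution of some reducible cyclic codes, \emph{Finite Fields Appl.} 14 (2008), 390--409.

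\bibitem{G}
M. Ganzhinov, Infinite families of optimal systems of biangular lines related to representations of $SL(2,\F_q)$, arXiv:2012.02718.

\bibitem{GS}
M. Ganzhinov and F. Sz\"oll\H{o}si, Biangular lines revisited, \emph{Discrete Comput. Geom.} 66 (2021), 1113--1142.

\bibitem{HKO}
W. H. Holzmann, H. Kharaghani and W. Orrick, On the real unbiased Hadamard matrices, \emph{Contemp. Math.} 531 (2010), 243--250.

\bibitem{LN}
R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{MW}
G. E. Moorhouse and J. Williford, Double covers of symplectic dual polar graphs, \emph{Discrete Math.} 339 (2016), 571--588.

\bibitem{NS}
H. Nozaki and S. Suda, Weighing matrices and spherical codes, \emph{J. Algebraic Combin.} 42 (2015), 283--291.

\bibitem{ST}
R. Scharlau and P. H. Tiep, Symplectic groups, symplectic spreads, codes, and unimodular lattices, \emph{J. Algebra} 194 (1997), 113--156.

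\bibitem{S}
K.-U. Schmidt, Symmetric bilinear forms over finite fields with applications to coding theory, \emph{J. Algebraic Combin.} 42 (2015), 635--670.

\bibitem{T}
P. Tricot, Biangular lines with angles $\arccos(1/5)$ and $\arccos(3/5)$, arXiv:2607.23897.

\end{thebibliography}

\end{document}
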